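\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\parag}[1]{\vspace{2mm}\noindent{\bf #1} }
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\pts}{\mathcal P}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Local Properties and the Structure of Sets with Few Distinct Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study planar sets that span a near-linear number of distances, and derive a Freiman-type theorem with polynomial bounds. Consider $n$ points that span $Kn$ distances, are not concentrated near a line, and contain many separated copies of one triangle. We show that some $n^{1/20}$ of the points have doubling constant $(K\log n)^{O(1)}$, in the plane or on a circle. For such sets, and in particular for Delone sets, this settles the Erd\H os--Davies problem on isosceles triangles with a bound of Behrend's shape. It also gives a power improvement when every four points span five distances. The unrestricted problems remain open.

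With no assumption about triangles, we show that homogeneous sets with few distances contain two congruent subsets of polynomial size. Thus, they span $\Omega(n^{25/24})$ distances already when every $k$ points span about $\frac34\binom k2$.

Our main tool is an entropy form of the Guth--Katz theorem, applied to a random rigid motion.
\end{abstract}

\section{Introduction}

Erd\H os \cite{Erdos86} asked how a restriction on the small subsets of a point set affects the number of distances spanned by the whole set. We write $\phi(n,k,\ell)$ for the smallest number of distances spanned by $n$ points in $\RR^2$, any $k$ of which span at least $\ell$ distances.

The case of $\phi(n,3,3)$ concerns sets with no isosceles triangles, including degenerate ones. Erd\H os and Davies asked whether $\phi(n,3,3)/n$ tends to infinity. Behrend's construction \cite{Behrend} gives $\phi(n,3,3)\le n\exp(O(\sqrt{\log n}))$, while the best lower bound is the recent $(1+c)n$ of Pham and Shen \cite{PhamShen}. For $\phi(n,4,5)$, Tao \cite{Tao} obtained the upper bound $O(n^2/\sqrt{\log n})$, and no superlinear lower bound is known.

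More is known when $\ell$ is close to $\binom k2$. Fox, Pach, and Suk \cite{FPS} proved that $\phi(n,k,\binom k2-k+6)\ge n^{8/7-o(1)}$. Pohoata and Sheffer \cite{PS} introduced color energy and used it to show that, for $k>m\ge2$,
\[ \phi\left(n,k,\binom k2-m\left\lfloor \frac{k}{m+1}\right\rfloor+m+1\right)=\Omega\left(n^{1+1/m}\right). \]
See also \cite{FishPS}. These bounds require $\ell\ge\binom k2-O(k)$. Arguments that only treat distances as colors cannot go beyond this range. Indeed, Erd\H os and Gy\'arf\'as \cite{EG} showed that
\begin{equation}\label{eq:EG}
O\left(n^{(k-2)/(\binom k2-\ell+1)}\right)
\end{equation}
colors suffice to color the edges of $K_n$ with at least $\ell$ colors on every $K_k$.

What is missing is a description of the sets with few distances. Guth and Katz \cite{GK} proved that $n$ points span $\Omega(n/\log n)$ distances. The standard examples that come close to this bound have additive structure, either in the plane or along circles. Our main result shows that such structure is necessary, under two geometric assumptions.

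We identify $\RR^2$ with $\CC$. A finite set $A\subset\CC$ has \emph{doubling at most $\kappa$} if $|A-A|\le\kappa|A|$, or if $A$ lies on a circle with center $o$ and $|(A-o)/(A-o)|\le\kappa|A|$. A set $\pts$ of $n$ points is \emph{$c$-admissible} if:
\begin{itemize}
\item[(i)] No strip of width $n^{-c}\diam(\pts)$ contains more than $n/100$ points of $\pts$.
\item[(ii)] The set $\pts$ contains at least $n^{0.95}$ congruent non-collinear triples, and the distance between any two of these triples is at least their common diameter.
\end{itemize}

\begin{theorem}\label{th:main}
There exist constants $c,C>0$ such that the following holds for all large $n$ and all $1\le K\le n^c$. Every $c$-admissible set of $n$ points that spans at most $Kn$ distances has a subset of size at least $n^{1/20}$ with doubling at most $(K\log n)^C$.
\end{theorem}

The closest earlier result that we know is by Mansfield and Passant \cite{MP}. They found rich lines or circles in sets that span only $O(n^2)$ non-congruent triangles. Theorem \ref{th:main} does not restrict the total number of triangles.

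\parag{Local properties.}
Theorem \ref{th:main} turns several questions of Erd\H os into questions about sets of small doubling.

\begin{corollary}\label{co:local}
There exists $c'>0$ such that the following holds for every sufficiently large $c$-admissible set $\pts$ of $n$ points.
\begin{itemize}
\item[(a)] If every four points of $\pts$ span at least five distances, then $\pts$ spans at least $n^{1+c'}$ distances.
\item[(b)] If $\pts$ has no isosceles triangle, then it spans at least $n\exp((\log n)^{1/20})$ distances. The same holds if $\pts$ has no three points on a line and no four on a circle.
\item[(c)] If $\pts$ spans at most $n$ distances, then some line or circle contains at least $n^{c'/(\log\log n)^7}$ points of $\pts$.
\end{itemize}
\end{corollary}

The bound for isosceles triangles is tight up to the power of $\log n$, even among admissible sets. To see this, let $B\subset\{1,\ldots,N\}$ be Behrend's progression-free set. Let $v_1,v_2$ be close to the standard basis and let $v_3,v_4$ be very short, with all eight coordinates algebraically independent. The set $Bv_1+Bv_2+\{0,v_3,v_4\}$ is admissible and spans $O(N^2)$ distances. Two of its difference vectors have the same length only if they are equal or opposite, so it has no isosceles triangles.

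\parag{Delone sets.}
An infinite set $\Lambda\subset\RR^2$ is a \emph{Delone set} if its distances are bounded away from zero and every sufficiently large disk meets it. Let $D_\Lambda(R)$ be the number of distinct distances of $\Lambda$ that are at most $R$. For example, $D_{\mathbb Z^2}(R)=\Theta(R^2/\sqrt{\log R})$. In this setting no further assumption is needed.

\begin{corollary}\label{co:Delone}
Let $\Lambda$ be a Delone set and let $R$ be sufficiently large with respect to $\Lambda$. If $\Lambda$ has no isosceles triangle, then $D_\Lambda(R)\ge R^2\exp((\log R)^{1/21})$. If every four points of $\Lambda$ span at least five distances, then $D_\Lambda(R)\ge R^{2+c'}$.
\end{corollary}

\parag{Homogeneous sets.}
We do not obtain new bounds for $\phi(n,3,3)$ and $\phi(n,4,5)$ themselves. Assumption (ii) is a real restriction, and we do not know how to remove it. Our last result shows that, in evenly spread sets, few distances alone force large congruent subsets. A set of $n$ points is \emph{homogeneous} if it lies in $[0,\sqrt n]^2$ and has $O(1)$ points in every unit square.

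\begin{theorem}\label{th:congruent}
Let $K\ge1$. Every homogeneous set of $n$ points that spans at most $Kn$ distances contains two disjoint congruent subsets of size $\Omega(n^{1/6}/K^4)$.
\end{theorem}

Two disjoint congruent sets of size $s$ together span at most $\binom{2s}2-\binom s2$ distances. Thus, for fixed $k\ge6$, a homogeneous set in which every $k$ points span at least
\[ \ell=\binom k2-\binom{\lfloor k/2\rfloor}{2}+1\approx\frac34\binom k2 \]
distances spans $\Omega(n^{25/24})$ distances. For the same $\ell$, the bound \eqref{eq:EG} gives colorings with only $n^{O(1/k)}$ colors.

\parag{Our proof technique.}
Energy arguments compare pairs of equal distances. We instead compare many copies of $\pts$ at once. We move $\pts$ by a random rigid motion and measure how far the image of a random point is from being confined to $n$ positions. The Guth--Katz theorem implies that revealing this image \emph{halves} that quantity. Summing a geometric series, the total cost of making the copies nearly coincide is only twice the cost of the first step. A bound of Sharir and Solymosi \cite{SS} on distances from three points shows that we can afford this cost. The same inequality then shows that a largest family of approximate symmetries is nearly closed under composition.

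Instead of iterating, we maximize an entropy with a penalty term. This idea is borrowed from the proof of Marton's conjecture \cite{GGMT}. The passage from many symmetries to commuting symmetries follows Murphy \cite{Murphy}. Theorem \ref{th:congruent} has a separate elementary proof, based on nearly collinear triples.

\section{Distances and random motions}\label{sec:motions}

A \emph{motion} is a map $z\mapsto az+b$ with $|a|=1$. Logarithms are natural, and $H$ and $I$ denote entropy and mutual information.

We rely on the following consequence of \cite[Theorem 1.2]{GK}. If a set of $O(N^2)$ lines in $\RR^3$ has $O(N)$ lines in every plane, in every regulus, and through every point, then it has $O(N^3\log N)$ intersecting pairs. Our first lemma applies this to two point sets, using the framework of Elekes and Sharir \cite{ES}. It is a variant of the bipartite bound of Mathialagan \cite{Mathialagan}.

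\begin{lemma}\label{le:bipartite}
Let $2\le D\le m\le M\le D^3$. Let $\Delta$ be a set of at most $D$ numbers, and let $A,B\subset\CC$ satisfy $|A|\le m$ and $|B|\le M$. The number of pairs $(a,b)\in A\times B$ with $|a-b|\in\Delta$ is $O(D^{1/2}(mM)^{3/4}\log^{1/2}D)$.
\end{lemma}

\begin{proof}
Set $N=\sqrt{mM}$. While some line or circle contains more than $N$ points of $B$, we delete those points. This happens at most $M/N$ times. A point of $A$ has a distance in $\Delta$ to at most $2D$ points of such a curve, unless it is the center. We thus lose at most $2DmM/N+M$ pairs, which is within the asserted bound.

For $p,q\in\CC$, consider the line
\[ \ell_{pq}=\left\{\left(\tfrac12p(1-it)+\tfrac12q(1+it),\ t\right) : t\in\RR\right\}\subset\CC\times\RR. \]
Every non-horizontal line has this form for a unique pair $(p,q)$. Two such lines $\ell_{pq}$ and $\ell_{p'q'}$ are coplanar exactly when $|p-p'|=|q-q'|$. They are parallel or equal exactly when $p-p'=q-q'$.

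We consider the lines $\ell_{ab}$ and $\ell_{ba}$ with $a\in A$ and $b\in B$. Distinct lines that share a first index or a second index are skew. Thus, at most $2m$ of our lines lie in a plane or pass through a point.

\parag{Reguli.}
Fix one ruling of a regulus. Each of its lines is coplanar with every line of the other ruling.

First assume that the other ruling contains three non-horizontal lines $\ell_{p_jq_j}$. A line $\ell_{ab}$ in our ruling satisfies $|b-q_j|=|a-p_j|$ for $j=1,2,3$. If some $a$ has three solutions $b$, then these three circles coincide. Then $q_1=q_2=q_3$, and $a$ is the unique point equidistant from the distinct points $p_j$.

Otherwise, the other ruling contains horizontal lines at three distinct heights $t_j$. Meeting them gives three equations
\[ \mathrm{Re}\left(\omega_j\left(b+a\zeta_j\right)\right)=c_j, \qquad \text{where } \omega_j\ne0 \text{ and } \zeta_j=\frac{1-it_j}{1+it_j}. \]
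If some $a$ has two solutions $b$, then the three lines of solutions coincide. After rescaling the equations we have $\omega_1=\omega_2=\omega_3=\omega$, and $c_j-\mathrm{Re}(\omega a\zeta_j)$ does not depend on $j$. Since the $\zeta_j$ are distinct points of the unit circle, they are not collinear, so this determines $a$.

In both cases, one point $a$ contributes at most $N$ lines $\ell_{ab}$ and every other point contributes at most two. The lines $\ell_{ba}$ are symmetric. Hence every regulus contains $O(N)$ of our lines.

\parag{Counting.}
A quadruple with $|a-b|=|a'-b'|$ corresponds to the coplanar pair $\ell_{ab'},\ell_{ba'}$. At most $m^2M\le N^3$ quadruples give parallel or equal lines, so there are $O(N^3\log N)$ quadruples in total. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

For the rest of this section and in the next one, $\pts$ is a set of $n$ points that spans at most $Kn$ distances, with $K\ge1$. Let $\Delta$ consist of these distances and $0$. We set
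\[ D=2Kn\ge|\Delta| \qquad\text{and}\qquad L=K\log n. \]
The letter $W$ always denotes a uniform point of $\pts$, independent of the motions under consideration. For a random motion $X$ with finitely many values, we define
\[ \ex(X)=H(XW)-\log n=I(X;XW) \qquad\text{and}\qquad \Phi(X)=H(X)-2.01\ex(X). \]
The \emph{excess} $\ex(X)$ is nonnegative and is concave in the distribution of $X$. It does not change when $X$ is replaced by $gX$ for a fixed motion $g$. Note also that $XW$ takes each value with probability at most $1/n$.

\begin{lemma}\label{le:halving}
Let $X$ take at most $n^2$ values, let $U=XW$, and let $X_u$ be $X$ conditioned on $U=u$. Averaging over $u$ with the distribution of $U$, we have
\[ \EE_u\ex(X_u)\le\frac{\ex(X)}2+O(\log L) \quad\text{and}\quad \EE_u\Phi(X_u)\ge\Phi(X)+\frac{\ex(X)}{200}-O(\log L). \]
\end{lemma}

\begin{proof}
Let $V=XW'$, where $W'$ is an independent copy of $W$. Then $U$ and $V$ have the same distribution $p$, and $|U-V|\in\Delta$.

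For $u$ in the support of $p$, let $s(u)$ be the smallest number of the form $2^jD$, with $j\ge0$, that is at least $\min\{1/p(u),n^3\}$. The function $s$ takes $O(\log n)$ values, all between $D$ and $D^3$. At most $\sigma$ points satisfy $s(u)=\sigma$, and we always have $s(u)\le2K/p(u)$. Conditioning on $s(U)$ and $s(V)$ and applying Lemma \ref{le:bipartite} gives
\begin{align*}
H(U,V)&\le\tfrac12\log D+\tfrac34\,\EE\left[\log s(U)+\log s(V)\right]+O(\log L)\\
&\le\tfrac12\log n+\tfrac32H(U)+O(\log L).
\end{align*}
The first inequality follows, since $\EE_u\ex(X_u)=H(U,V)-H(U)-\log n$. The second follows from the first and from $\EE_uH(X_u)=H(X)-\ex(X)$.
\end{proof}

For a nonempty set $\Gamma$ of motions, let $\Phi(\Gamma)$ be the supremum of $\Phi(X)$ over random motions that take at most $n$ values, all in $\Gamma$. Note that $0\le\Phi(\Gamma)\le\log n$.

\begin{lemma}\label{le:max}
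Every nonempty set $\Gamma$ of motions has a nonempty subset $F$ with the following properties.
\begin{itemize}
\item[(a)] $\Phi(\Gamma)-O(1)\le\log|F|\le\log n$.
\item[(b)] Every random motion with values in $F$ has excess $O(\log L)$.
\item[(c)] There is a set $Q\subset\CC$ of size $L^{O(1)}n$ such that every $f\in F$ maps at least $n/2$ points of $\pts$ into $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $X$ in the above supremum with $\Phi(X)\ge\Phi(\Gamma)-1$, and set $x=\ex(X)$. Every $X_u$ satisfies $\Phi(X_u)\le\Phi(\Gamma)$, so Lemma \ref{le:halving} implies that $x=O(\log L)$. Let $p$ be the distribution of $XW$. For $f$ in the support of $X$, set
\[ h(f)=\frac1n\sum_{w\in\pts}\log\frac1{np(fw)}. \]
All terms of this sum are nonnegative, and $\EE\,h(X)=x$. Let $F=\{f : h(f)\le2x\}$. By Markov's inequality, $q=\Pr[X\in F]\ge1/2$. Concavity of the excess gives
\[ \Phi(\Gamma)-1\le\Phi(X)\le\log2+q\,\Phi(X\mid X\in F)+(1-q)\Phi(\Gamma). \]
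Hence $\log|F|\ge\Phi(X\mid X\in F)\ge\Phi(\Gamma)-O(1)$, which is (a).

If $Y$ takes values in $F$, then Gibbs' inequality gives $H(YW)\le\EE\log(1/p(YW))\le\log n+2x$. This is (b). For (c), take $Q=\{u : np(u)\ge e^{-4x}\}$ and apply Markov's inequality to the sum that defines $h(f)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We first restate the theorem.
\vspace{1mm}

\noindent{\bf Theorem \ref{th:main}.}
\emph{There exist $c,C>0$ such that, for large $n$ and $1\le K\le n^c$, every $c$-admissible set of $n$ points with at most $Kn$ distances has a subset of size at least $n^{1/20}$ with doubling at most $(K\log n)^C$.}
\vspace{1mm}

The \emph{energy} $E(G)$ of a finite subset $G$ of a group is the number of solutions to $g_1^{-1}g_2=g_3^{-1}g_4$ in $G$. We use three known results.
\begin{itemize}
\item (Sharir and Solymosi \cite{SS}.) If $p_1,p_2,p_3$ are not collinear and $S\subset\RR$ is finite, then $O(|S|^{11/6})$ points have their distances to $p_1,p_2,p_3$ all in $S$. The constant is absolute.
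\item (Petridis, Roche-Newton, Rudnev, and Warren \cite{PRRW}.) Let $G$ be a finite set of invertible maps $z\mapsto az+b$, viewed as points $(a,b)\in\CC^2$. If every complex line contains at most $M$ points of $G$, where $M\le|G|$, then $E(G)=O(M^{1/2}|G|^{5/2})$.
\item (Balog--Szemer\'edi--Gowers; see \cite{TV}.) If $G$ lies in an abelian group and $E(G)\ge|G|^3/\kappa$ with $\kappa\ge2$, then some $T\subset G$ satisfies $|T|\ge\kappa^{-O(1)}|G|$ and $|TT^{-1}|\le\kappa^{O(1)}|T|$.
\end{itemize}
A subgroup of motions is \emph{elementary} if it consists of all translations, or of all rotations around one point. Such a group is abelian, and it acts freely on the plane with its center (if any) removed. The motions on a complex line of $\CC^2$ either share the coefficient $a$, or all send one given point to another given point. Either way, they lie in a left coset of an elementary subgroup.

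\begin{proof}[Proof of Theorem \ref{th:main}.]
The constants in the $O(\cdot)$-notation do not depend on $c$, which we take to be sufficiently small.

\parag{A motion with small excess.}
After discarding at most half of the triples of (ii), each of them is mapped by a motion onto a fixed triple $p_1,p_2,p_3$ of diameter $\delta$. Choose one such motion per triple, and let $X$ be uniform among these. The point $Z=X^{-1}p_1$ is uniform on a $\delta$-separated subset of $\pts$, and
\[ H(X)=H(Z)\ge0.95\log n-O(1). \]

Set $U=XW$ and $J=\lfloor|Z-W|/\delta\rfloor$, and let $S_j=\Delta\cap[(j-1)\delta,(j+2)\delta)$. The three distances $|U-p_i|$ belong to $S_J$. Since $\sum_j|S_j|\le3D$, Jensen's inequality gives $H(J)+\EE\log|S_J|\le\log 3D$. By the bound of Sharir and Solymosi,
\[ H(U)\le H(J)+\tfrac{11}6\,\EE\log|S_J|+O(1)\le\tfrac{11}6\log D-\tfrac56H(J)+O(1). \]
That is,
\begin{equation}\label{eq:excess}
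\ex(X)\le\tfrac56\left(\log n-H(J)\right)+O(\log L).
\end{equation}

To bound $H(J)$ from below, take independent copies $W_1,W_2$ of $W$ and set $J_i=\lfloor|Z-W_i|/\delta\rfloor$. Let $\theta=n^{-c}/2$. We call the outcome \emph{good} if $Z,W_1,W_2$ are distinct and $|\sin\angle W_1ZW_2|\ge\theta$. By (i), the outcome fails to be good with probability at most $1/100+1/n$.

We claim that, in a good outcome, the values of $W_1,W_2,J_1,J_2$ leave $O(\theta^{-2})$ options for $Z$. This is clear when some $J_i\le1$, since the values of $Z$ are $\delta$-separated. Otherwise, consider two options $z,y$ on the same side of the line $W_1W_2$. Let $\mu$ be their midpoint and let $r_i=|z-W_i|\ge2\delta$. Then $|\mu-W_i|=O(r_i)$ and
\[ \left|\langle y-z,\mu-W_i\rangle\right|=\tfrac12\left||y-W_i|^2-|z-W_i|^2\right|=O(\delta r_i). \]
The area of the triangle $\mu W_1W_2$ is the average of the areas of $zW_1W_2$ and $yW_1W_2$, so it is $\Omega(\theta r_1r_2)$. Cramer's rule now gives $|y-z|=O(\delta/\theta)$, which proves the claim.

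Since $Z$ is independent of $(W_1,W_2)$, the claim implies that
\[ H(Z)\le2H(J)+2\log(1/\theta)+0.01\log n+O(1). \]
Thus $H(J)\ge(0.47-c)\log n-O(1)$. Combining this with \eqref{eq:excess} yields
\[ \Phi(X)\ge\left(0.95-2.01\cdot\tfrac56\cdot0.53-O(c)\right)\log n\ge0.061\log n. \]
We apply Lemma \ref{le:max} to the set of all motions. This gives a set $F$ of at least $n^{0.06}$ motions and a corresponding set $Q$.

\parag{Commuting motions.}
We next show that a large part of $F$ lies in one coset of an elementary subgroup. Let $S=\pts\cup Q$, and call a motion $g$ \emph{$\alpha$-rich} if $|gS\cap S|\ge\alpha|S|$. The motions of $G_0=F$ are $\alpha_0$-rich, with $\alpha_0=L^{-O(1)}$. Set $\alpha_{j+1}=\alpha_j^2/2$. We only use indices $j\le1251$, so $\alpha_j=L^{-O(1)}$ and $\alpha_j|S|\ge2$. A motion is determined by the images of two points, so there are at most $|S|^4<n^5$ motions that are $\alpha_j$-rich.

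Assume that $G_j$ is a nonempty set of $\alpha_j$-rich motions. By Cauchy--Schwarz,
\[ \sum_{g,g'\in G_j}|gS\cap g'S|\ge\alpha_j^2|G_j|^2|S|. \]
Hence $g^{-1}g'$ is $\alpha_{j+1}$-rich for at least $\alpha_{j+1}|G_j|^2$ pairs $(g,g')$. We split these quotients dyadically according to their number of representations, and let $G_{j+1}$ be the class with the most representations in total. The elements of $G_{j+1}$ have the same number of representations up to a factor of two, and together they have at least $L^{-O(1)}|G_j|^2$.

Since $|G_{1251}|<n^5$, some $j\le1250$ satisfies $|G_{j+1}|\le n^{0.004}|G_j|$. By Cauchy--Schwarz, $E(G_j)\ge L^{-O(1)}n^{-0.004}|G_j|^3$. The energy bound of \cite{PRRW} then provides a left coset of an elementary subgroup $\Gamma$ that contains an $L^{-O(1)}n^{-0.008}$ fraction of $G_j$.

This property passes from $G_{i+1}$ to $G_i$. Indeed, assume that $h\Gamma$ contains a $\beta$ fraction of $G_{i+1}$. Then $g^{-1}g'\in h\Gamma$ for at least $\beta L^{-O(1)}|G_i|^2$ pairs from $G_i$. For some $g$, the coset $gh\Gamma$ therefore contains a $\beta L^{-O(1)}$ fraction of $G_i$.

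After $j$ such steps, we find a coset $g\Gamma$ with at least $L^{-O(1)}n^{0.052}$ elements of $F$. Let $X_0$ be uniform on these elements. By Lemma \ref{le:max}(b),
\begin{equation}\label{eq:PhiGamma}
\Phi(\Gamma)\ge\Phi(g^{-1}X_0)\ge0.052\log n-O(\log L).
\end{equation}

\parag{Closure under composition.}
We apply Lemma \ref{le:max} again, this time to $\Gamma$, and obtain sets $F'\subset\Gamma$ and $Q'\subset\CC$. Let $X_1,X_2$ be independent and uniform on $F'$, and set $Y=X_1X_2$. Since $\Gamma$ is abelian, $YW=X_2(X_1W)$. The data processing inequality gives
\[ \ex(Y)=I(X_1;YW)+\ex(X_2)\le I(X_1;X_1W)+\ex(X_2)=O(\log L). \]

The motion $Y$ takes at most $n^2$ values, so Lemma \ref{le:halving} applies to it. If $u$ is not the center of $\Gamma$, then at most $n$ elements $g\in\Gamma$ satisfy $g^{-1}u\in\pts$, and so $\Phi(Y_u)\le\Phi(\Gamma)$. The center occurs with probability at most $1/n$, and then $\Phi(Y_u)\le2\log n$. We conclude that $\Phi(Y)\le\Phi(\Gamma)+O(\log L)$. Therefore,
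\[ H(Y)=\Phi(Y)+2.01\ex(Y)\le\log|F'|+O(\log L). \]
Two independent copies of $Y$ are equal with probability at least $e^{-H(Y)}$, so $E(F')\ge L^{-O(1)}|F'|^3$. The Balog--Szemer\'edi--Gowers theorem provides $T\subset F'$ with $|T|\ge L^{-O(1)}|F'|$ and $|TT^{-1}|\le L^{O(1)}|T|$. By \eqref{eq:PhiGamma} and Lemma \ref{le:max}(a), we have $|T|\ge L^{-O(1)}n^{0.052}$.

\parag{Back to the point set.}
Every element of $T$ maps at least $n/2-1$ points of $\pts$ to points of $Q'$ other than the center of $\Gamma$. Since $|Q'|\le L^{O(1)}n$, some such point $q\in Q'$ satisfies $t^{-1}q\in\pts$ for at least $L^{-O(1)}|T|$ elements $t\in T$. These points $t^{-1}q$ are distinct, and they form a set $A\subset\pts$ with $|A|\ge n^{1/20}$.

If $\Gamma$ consists of translations, then $|A-A|\le|TT^{-1}|$. If it consists of the rotations around $o$, then $A$ lies on a circle with center $o$ and $|(A-o)/(A-o)|\le|TT^{-1}|$. In both cases $A$ has doubling at most $L^{O(1)}$.
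\end{proof}

\section{Proofs of the corollaries}

We use two more results. The first is a theorem of Sanders \cite[Theorem 1.1]{Sanders}. If $A$ is a finite subset of an abelian group and $|A-A|\le\kappa|A|$ with $\kappa\ge2$, then $2A-2A$ contains a proper symmetric coset progression $M$ of dimension $O(\log^7\kappa)$ and size at least $\exp(-O(\log^7\kappa))|A|$. The second is the theorem of Kelley and Meka \cite{KM}. A subset of $\{1,\ldots,N\}$ with no 3-term progression has size at most $N\exp(-\Omega((\log N)^{1/12}))$.

\begin{proof}[Proof of Corollary \ref{co:local}.]
Assume that $\pts$ spans at most $Kn$ distances, where $1\le K\le n^{c'}$ and $c'<c$ is sufficiently small. Let $A$ be the set from Theorem \ref{th:main} and let $\kappa=(K\log n)^C$. We view $A$ as a subset of the plane or of the circle group, and use additive notation in both cases.

By Cauchy--Schwarz, the equation $a_1-a_2=a_3-a_4$ has at least $|A|^3/\kappa$ solutions in $A$. Only $O(|A|^2)$ of them repeat an element, so there is a solution with four distinct points. In it, the pairs $a_1a_2$ and $a_3a_4$ span the same distance, and so do $a_1a_3$ and $a_2a_4$. These four points span at most four distances, which proves (a).

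Now assume that $K\le\exp((\log n)^{1/20})$, and let $M$ be given by Sanders' theorem. The Pl\"unnecke--Ruzsa inequality \cite{TV} gives $|A+M|\le\kappa^5|A|$. By averaging, $A$ has density at least $\kappa^{-5}$ in some translate of $M$. Finite subgroups of our two groups are cyclic, so $M$ is a proper sum of $O(\log^7\kappa)$ arithmetic progressions. We partition $M$ into translates of the longest of these. This gives a progression of $N$ distinct points, on a line or on a circle, in which $\pts$ has density at least $\kappa^{-5}$, where
\[ \log N=\Omega\left(\frac{\log n}{\log^7\kappa}\right). \]
Taking $K=1$ proves (c).

In general, $\log N=\Omega((\log n)^{13/20})$, so $(\log N)^{1/12}$ grows faster than $\log\kappa$. Thus $\pts$ contains at least four points of this line or circle. By the theorem of Kelley and Meka, it also contains three distinct points in arithmetic progression, and these form an isosceles triangle. This proves (b).
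\end{proof}

\begin{proof}[Proof of Corollary \ref{co:Delone}.]
The implicit constants in this proof depend on $\Lambda$. We may assume that $D_\Lambda(R)$ is finite. Let $\pts$ be the part of $\Lambda$ in a disk of diameter $R$. Then $n=|\pts|=\Theta(R^2)$, and $\pts$ spans at most $D_\Lambda(R)$ distances. A strip of width $n^{-c}R$ contains $O(n^{1-c}+R)$ points of $\pts$, so (i) holds.

There is a constant $r$ such that every disk of diameter $r$ contains three non-collinear points of $\Lambda$. Inside the large disk we place $\Omega(n)$ such disks, at distance at least $r$ from each other, and choose a triple in each. These triples fall into at most $D_\Lambda(r)^3=O(1)$ congruence classes, so (ii) holds. It remains to apply Corollary \ref{co:local}.
\end{proof}

\section{Proof of Theorem \ref{th:congruent}}

Recall that we are given a homogeneous set $\pts$ of $n$ points with at most $Kn$ distances. We look for two disjoint congruent subsets of size $\Omega(n^{1/6}/K^4)$.

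The idea is that a nearly collinear triangle has few options for its third side, once the other two are known. Triangles that are both thin and nearly collinear must therefore repeat many times. Two short segments of the same length then lie in many common triangles.

\begin{proof}[Proof of Theorem \ref{th:congruent}.]
Let $R=\sqrt n$, and let $\Delta$ consist of $0$ and the distances of $\pts$. We may assume that $n$ is large and that $K\le n^{1/24}$, since otherwise two single points suffice. Set $\rho=C_0K^2R^{2/3}$ for a large constant $C_0$, and note that $\rho\le R$. Let $k$ be the maximum of $|g\pts\cap\pts|$ over all motions $g$ other than the identity.

\parag{Many flat triples.}
Fix $w\in\pts$. We partition the plane into cells by using circles around $w$ at spacing $\rho$, and $\lceil2\pi R/\sqrt\rho\rceil$ equally spaced rays from $w$. The set $\pts$ meets $O(n/\rho^{3/2})$ cells, so $\Omega(n\rho^{3/2})$ ordered pairs $(z,z')\in\pts^2$ share a cell.

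Write $r_0=|z-z'|$, $r_1=|w-z|$, and $r_2=|w-z'|$. By homogeneity, for a constant $\eta>0$ only $O(\eta n\rho^{3/2})$ of these pairs satisfy $|r_1-r_2|<\eta\rho$. We fix a sufficiently small $\eta$ and let $w$ vary. This gives $\Omega(n^2\rho^{3/2})$ triples $(z,z',w)$ in which $z$ and $z'$ share a cell of $w$ and $\eta\rho\le r_1-r_2\le\rho$.

In such a triple the angle at $w$ is at most $\sqrt\rho/R$, and $r_1r_2\le2R^2$. The law of cosines gives $r_0^2\le(r_1-r_2)^2+2\rho$. Therefore,
\begin{equation}\label{eq:flat}
0<r_0\le2\rho \qquad\text{and}\qquad r_1-r_0\le r_2\le r_1-r_0+1/\eta.
\end{equation}

For an integer $j\ge0$, call the interval $[j,j+1)$ \emph{heavy} if it contains more than $C_1KR$ elements of $\Delta$. There are $O(R/C_1)$ heavy intervals. An annulus of width one around a point of $\pts$ contains $O(R)$ points of $\pts$, so $O(n^2/C_1)$ pairs $(w,z')$ span a distance in a heavy interval. Each such pair belongs to $O(\rho^{3/2})$ triples. For a large constant $C_1$, we may thus discard the triples with $r_2$ in a heavy interval and keep $\Omega(n^2\rho^{3/2})$ triples.

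\parag{Few shapes.}
For $r\in\Delta\cap(0,2\rho]$, let $t_r$ be the number of ordered pairs of $\pts$ at distance $r$. Let $I_r$ be the number of remaining triples with $r_0=r$. Homogeneity gives $\sum_rt_r=O(n\rho^2)$.

We move each of the $I_r$ triples by the motion that sends $z$ to $0$ and $z'$ to $r$. There are at most $2Kn$ options for $r_1$. By \eqref{eq:flat}, each of these leaves $O(KR)$ options for $r_2$. The image of $w$ thus lies in a set of size $q=O(K^2nR)$.

By Cauchy--Schwarz, at least $I_r^2/q$ ordered pairs of triples have the same image. Two different pairs $(z,z')$ account for at most $k$ such coincidences, since the motion between them is not the identity. Hence $I_r^2/q\le I_r+kt_r^2$, which implies that $I_r\le q+t_r\sqrt{kq}$. Summing over $r$ gives
\[ n^2\rho^{3/2}=O\left(K^3n^2R+n\rho^2K\sqrt{knR}\right). \]
When $C_0$ is large, the first term on the right is absorbed by the left side. Rearranging, we get
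\[ k=\Omega\left(\frac{R}{\rho K^2}\right)=\Omega\left(\frac{n^{1/6}}{K^4}\right). \]

Finally, let $g$ be a motion that attains $k$. It has at most one fixed point. The other pairs $(z,gz)\in\pts^2$ form disjoint paths and cycles, so at least $(k-1)/3$ of them are pairwise disjoint. Their first points and their second points form the two required subsets.
\end{proof}

\parag{Remark.}
The proof of Theorem \ref{th:main} uses (i) and (ii) only to find one random motion with $\Phi(X)=\Omega(\log n)$. To extend Corollary \ref{co:local}(a) to all planar sets, it would suffice to find such a motion, with at most $n$ values and an absolute constant, in every set that spans $n^{1+o(1)}$ distances.

\end{document}
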